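\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\bV}{\mathbb V}
\newcommand{\bM}{\mathbb M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Universal envelopes of simple Jordan superalgebras}
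\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine up to Morita equivalence the unital multiplicative envelope of every finite-dimensional simple Jordan superalgebra in characteristic zero, and of every such superalgebra with semisimple even part in characteristic $p>3$. This describes their unital bimodules of arbitrary dimension. The superalgebras $JP(2)$, $Kan(n)$, $D_t$ and the superalgebras of bilinear forms are treated in every characteristic other than $2$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Jordan superalgebras began in the 1970s with the work of Kac, Kantor and Kaplansky. Throughout the paper $F$ is an algebraically closed field of characteristic different from $2$. A $\mathbb Z_2$-graded algebra $J=J_{\bar0}\oplus J_{\bar1}$ is a Jordan superalgebra if its Grassmann envelope is a Jordan algebra. The basic examples are an associative superalgebra $A$ with the product $\frac12(ab+(-1)^{|a||b|}ba)$, denoted $A^+$, and the symmetric elements of a superinvolution of $A$.

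In characteristic zero the finite-dimensional simple Jordan superalgebras with $J_{\bar1}\ne0$ were found in \cite{Kac}, \cite{Kan}. They are the Hermitian superalgebras $M_{m,n}^+$, $Osp_{m,2n}$ ($m,n\ge1$) and $Q^+(n)$, $JP(n)$ ($n\ge2$), the superalgebras $J(V,f)$ of bilinear forms, the family $D_t$ ($t\neq0$), the Kantor superalgebras $Kan(n)$ ($n\ge2$), and $K_3$, $K_{10}$. In characteristic $p>3$ the same list without $Kan(n)$ gives all simple superalgebras with semisimple even part \cite{RZ}. The remaining ones are Kantor doubles and Cheng--Kac superalgebras over truncated polynomial superalgebras \cite{MZ4}. Note that $M_{1,1}^+\simeq D_{-1}$, that $Osp_{1,2}\simeq D_{-1/2}$, and that $D_1$ is the superalgebra of a bilinear form. Bimodules over $K_3$ are the same as unital bimodules over its unital hull $D_0$.

A superspace $M$ with an action of $J$ is a bimodule if the split null extension $J\oplus M$ is Jordan. If $J$ is unital, $M$ is the direct sum of a trivial, a one-sided and a unital bimodule, on which $1$ acts by $0$, $\frac12$ and $1$. The envelopes governing one-sided bimodules were constructed in \cite{MZ2}. The unital bimodules are the supermodules over an associative superalgebra $U(J)$, the unital multiplicative envelope, which is the subject of this paper.

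In characteristic zero the finite-dimensional irreducible bimodules were classified in a series of papers, among them \cite{Sh}, \cite{MZ3}, \cite{MZ1}, \cite{MSZ}. Kashuba and Serganova \cite{KS} then described the categories of finite-dimensional bimodules in the outstanding cases $JP(2)$, $Kan(n)$, $M_{1,1}^+$ and $J(V,f)$. They used the Tits--Kantor--Koecher construction, and both characteristic zero and finite dimension are essential to their method. In positive characteristic the bimodules over $Q^+(n)$ and $JP(n)$, $n\geq3$, and over $Q^+(2)$ were studied in \cite{MSZ}. Irreducible bimodules were classified for $D_t$ in \cite{Tr}, for $Kan(n)$ in \cite{FS} (see also \cite{SU}), and for $M_{1,1}^+$ in \cite{MS}.

We remove both restrictions by computing $U(J)$ itself. For $t\in F$ put $\alpha=\frac{1+t}2$, $\beta=\frac{1-t}2$, and let $R_t$ be the algebra with even generators $A,B,C$ and relations
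$$[A,B]=\alpha A,\qquad [B,C]=\alpha C,\qquad [A,C]=2\alpha B.$$
Thus $R_t\simeq U(\ssl_2)$ for $t\ne-1$, and $R_{-1}=F[A,B,C]$. The elements
$$\Omega=B^2+\alpha B-AC,\qquad \Delta=\Omega+t/4$$
are central.

\begin{thm}\label{main}
The superalgebra $U(J)$ is Morita equivalent to the superalgebra in the table. In the last three rows we assume $\operatorname{char}F\ne3$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
J&\text{Morita class of }U(J)\\ \hline
D_t,\ t\ne1&\cA_t=\left[\begin{smallmatrix}R_t&R_t\\ \Delta R_t&R_t\end{smallmatrix}\right]\\
JP(2)&\cT=\left[\begin{smallmatrix}F[z]&F[z]\theta\\0&F[z]\end{smallmatrix}\right],\ \theta\text{ odd}\\
JP(n),\ n\ge3&F\times F\\
Q^+(n),\ n\ge2&F\times Q(1)\times Q(1)\\
Kan(n),\ n\ge2&F[z]\\
J(V,f)&\text{the }O(2)\text{-invariants }\cB^\sigma\text{ of a Weyl superalgebra (Theorem \ref{form})}\\
M_{m,n}^+,\ m+n\ge3&F^5\\
Osp_{2,2}&F\times R_{-1/2}/(\Delta)\\
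Osp_{m,2n},\ m+n\ge3,\ (m,n)\ne(2,1)&F\times F\\
K_{10}&F
\end{array}
$$
\end{thm}

Completing $\cA_{-1}$, $\cT$ and $F[z]$ at the maximal ideals of their centers gives the quivers with relations found in \cite{KS}, now in every characteristic other than $2$. For $J(V,f)$ the finite-dimensional unital bimodules are completely reducible in characteristic zero \cite{KS}. This fails in every odd characteristic, where Theorem \ref{modular} describes the whole category. The rows $JP(n)$, $n\ge3$, and $Q^+(n)$ are essentially due to \cite{MSZ}, and we include short proofs for completeness.

The row $Osp_{2,2}$ shows that this superalgebra has infinite-dimensional irreducible bimodules in characteristic zero. According to the introduction of \cite{Po}, it is proved in \cite{MZ1} that $U(J)$ is finite-dimensional for simple $J$ of degree at least three. The unit of $Osp_{2,2}$ is a sum of three orthogonal idempotents, so that statement has to be read as excluding it.

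Among the modular simple superalgebras with non-semisimple even part we treat $Kan(n)$ and the doubles of the standard Hamiltonian brackets (Theorem \ref{kan}). We do not treat the other Kantor doubles or the Cheng--Kac superalgebras. In characteristic $3$ we also leave open $Osp_{m,2n}$ with $m+n\geq 3$ and the simple superalgebras peculiar to that characteristic.

Section 2 contains the lemmas on Peirce idempotents which replace highest weight theory. Section 3 deals with $D_t$, and its result is used in most other cases. Sections 4--7 deal with $JP(n)$ and $Q^+(n)$, with Kantor doubles, with $J(V,f)$, and with $M_{m,n}^+$, $Osp_{m,2n}$ and $K_{10}$, respectively.

All modules are $\mathbb Z_2$-graded, $[\ ,\ ]$ is the supercommutator, and $e_{ij}$ are matrix units. We write $U$ for $U(J)$ when $J$ is fixed.

\section{Auxiliary facts}

\subsection{The envelope}
The facts recalled here and at the beginning of the next subsection are the graded forms of those in \cite[Chapters II, III]{J}. The superalgebra $U$ is generated by elements $L_a$, linear in $a\in J$, with $L_1=1$ and
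\begin{equation}\label{J1}
(-1)^{|a||c|}[L_a,L_{bc}]+(-1)^{|b||a|}[L_b,L_{ca}]+(-1)^{|c||b|}[L_c,L_{ab}]=0,
\end{equation}
\begin{multline}\label{J2}
L_aL_bL_c+(-1)^{|a||b|+|a||c|+|b||c|}L_cL_bL_a+(-1)^{|b||c|}L_{(ac)b}\\
=L_{ab}L_c+(-1)^{|b||c|}L_{ac}L_b+(-1)^{|a|(|b|+|c|)}L_{bc}L_a.
\end{multline}
In characteristic $3$ one adds $[L_a,L_{a^2}]=0$ for even $a$. We never use this relation, and it is evident in the bimodules we construct. From \eqref{J2} one gets
\begin{equation}\label{J3}
[[L_a,L_b],L_c]=L_{a(bc)}-(-1)^{|a||b|}L_{b(ac)}.
\end{equation}
Hence $\fd=[L_J,L_J]$ acts on $J$ by derivations, and $\fL=L_J+\fd$ is a Lie superalgebra. An element of $\fd$ which induces the zero derivation is central in $U$. If $J$ is generated by a set $S$, then \eqref{J2} shows that $U$ is generated by $L_s$ and $L_{ss'}$ with $s,s'\in S$.

If $\rho_i:J\to\End(W_i)^+$ are unital homomorphisms, then $W_1\otimes W_2$ is a unital bimodule with $L_a=\frac12(\rho_1(a)\otimes1+1\otimes\rho_2(a))$.

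\subsection{Peirce idempotents}
Let $1=e_1+\dots+e_r$ be a sum of even orthogonal idempotents. Every unital bimodule has the Peirce decomposition $M=\bigoplus_{i\le j}M_{ij}$, and the projections are idempotents $E_{ij}\in U$. Put $E_i=E_{ii}$ and $J^{ij}=J_{ii}+J_{ij}+J_{jj}$. We have $J_{ij}M_{kl}=0$ if $\{i,j\}\cap\{k,l\}=\emptyset$. The space $M_{ii}+M_{ij}+M_{jj}$ is a unital $J^{ij}$-bimodule. For $k\ne i,j$ the space $M_{ik}\oplus M_{jk}$ is a one-sided $J^{ij}$-bimodule, and $J_{ij}$ interchanges its summands.

For even idempotents of $U$ we write $E\prec E'$ if $E\in UE'U$, that is, if $E'M=0$ implies $EM=0$. We call $E$ \emph{full} if $1\prec E$. In that case $M\mapsto EM$ is an equivalence between $U$-modules and $EUE$-modules which preserves finite dimensionality.

We call $e_i,e_j$ \emph{connected} if $c^2=e_i+e_j$ for some even $c\in J_{ij}$. Then $2L_c^2-1$ interchanges $M_{ii}$ and $M_{jj}$, so
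\begin{equation}\label{conn}
M_{ii}=E_iL_c^2M_{jj},\qquad E_i\prec E_j.
\end{equation}
If $J^{ij}\simeq D_t$ with $t\ne0$, or if $e_i,e_j$ are connected, then a product of two elements of $J_{ij}$ acts invertibly on the one-sided bimodule $M_{ik}\oplus M_{jk}$. Therefore
\begin{equation}\label{oneside}
M_{ik}=J_{ij}M_{jk},\qquad E_{ik}\prec E_{jk}\qquad(k\ne i,j).
\end{equation}

\begin{lem}\label{corner}
(a) The algebra $E_iUE_i$ is generated by $L_aE_i$ with $a\in J_{ii}$ and by $[L_u,L_v]E_i$ with $u,v\in J_{ij}$, $j\ne i$.

(b) For $j\ne i$ we have $E_iUE_j=E_iUE_i\,L_{J_{ij}}L_{J_{ij}}E_j$.
\end{lem}

\begin{proof}
Let $J_1,J_{1/2},J_0$ be the eigenspaces of multiplication by $e=e_i$. For $u\in J_{1/2}$ put $L_u^\pm=\frac12L_u\pm[L_e,L_u]$. These are the components of $L_u$ which raise and lower the Peirce index with respect to $e$. Let $\fL^\pm$ be their spans. Relation \eqref{J1} with $c=e$ gives $[L_{J_1},L_{J_0}]=0$ and $[L_{J_1+J_0},L_{J_{1/2}}]\subset[L_e,L_{J_{1/2}}]$. Thus $\fL=\fL^-+\fL^0+\fL^+$, where
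$$\fL^0=L_{J_1}+L_{J_0}+[L_{J_1},L_{J_1}]+[L_{J_0},L_{J_0}]+[L_{J_{1/2}},L_{J_{1/2}}]$$
commutes with $E_i$.

The algebra $U$ is spanned by monomials in which the factors from $\fL^-$, $\fL^0$, $\fL^+$ occur in this order. We have $E_i\fL^-=0$ and $\fL^+E_i=0$, so $E_iUE_i$ is generated by $\fL^0E_i$. Moreover $L_{J_0}E_i=0$, and $E_iL_{J_{ij}}L_{J_{ik}}E_i=0$ for distinct $i,j,k$. This proves (a). A product of elements of $\fL^+$ can map $M_{jj}$ nontrivially to $M_{ii}$ only if it has two factors, both coming from $J_{ij}$. This proves (b).
\end{proof}

\section{Representations of $D_t$ and $M_{1,1}^+$}

Let $V$ be an odd plane with basis $x,y$ and symplectic form $\la x,y\ra=1$. Then $D_t=Fe_1+Fe_2+V$, where $e_iu=\frac12u$ and $uv=\la u,v\ra(e_1+te_2)$. With $k=e_1-e_2$ this reads $ku=0$ and $uv=\la u,v\ra(\alpha+\beta k)$. We shall use the identities
\begin{equation}\label{plucker}
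\la x,v\ra y-\la y,v\ra x=v,\qquad \la u,v\ra w+\la v,w\ra u+\la w,u\ra v=0.
\end{equation}
Put $K=L_k$ and $T_u=L_u$. By \eqref{plucker}, relation \eqref{J1} is vacuous, and \eqref{J2} amounts to
\begin{gather}
K^3=K,\qquad KT_uK=0,\qquad K^2T_u+T_uK^2=T_u,\label{D1}\\
T_xKT_y-T_yKT_x=-\beta(1-K^2),\label{D2}\\
KT_uT_v-T_vT_uK=\la u,v\ra(\alpha K+\beta K^2),\label{D3}\\
T_xT_vT_y-T_yT_vT_x=\alpha T_v.\label{D4}
\end{gather}
The last three come from the triples $(x,k,y)$, $(k,u,v)$ and $(x,v,y)$. We have $E:=E_1+E_2=K^2$, and \eqref{D1} says that $T_u$ interchanges $EM$ and $(1-E)M$.

The algebra $\cA_t$ is generated over $R_t$ by $K=e_{11}-e_{22}$ and $\gamma=e_{12}+\Delta e_{21}$. They commute with $R_t$ and satisfy the defining relations
$$K^2=1,\qquad K\gamma=-\gamma K,\qquad\gamma^2=\Delta.$$
In terms of $\Theta=\gamma+\frac12(\alpha+\beta K)$ the last two relations become
\begin{equation}\label{theta}
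K\Theta+\Theta K=\alpha K+\beta,\qquad \Theta^2=\alpha\Theta+\Omega.
\end{equation}
Let $S:V\times V\to R_t$ be the symmetric bilinear map with $S(x,x)=A$, $S(x,y)=B$, $S(y,y)=C$.

\begin{lem}\label{PP}
Let $K,\Theta$ be any elements which commute with $R_t$, and put $P(u,v)=S(u,v)+\la u,v\ra\Theta$. Then
\begin{align*}
P(x,v)P(y,w)-P(y,v)P(x,w)&=\alpha S(v,w)+\la v,w\ra(\Theta^2-\Omega),\\
P(v,x)P(w,y)-P(v,y)P(w,x)&=\alpha S(v,w)+\la v,w\ra(\Theta^2-\Omega),\\
P(v,x)KP(y,w)-P(v,y)KP(x,w)&=(\alpha K-K\Theta-\Theta K)S(v,w)-\la v,w\ra(K\Omega+\Theta K\Theta).
\end{align*}
\end{lem}

\begin{proof}
Taking $v,w\in\{x,y\}$ one sees that $S(x,v)S(y,w)-S(y,v)S(x,w)=\alpha S(v,w)-\la v,w\ra\Omega$. Now expand the left hand sides and use the first identity in \eqref{plucker}.
\end{proof}

\begin{thm}\label{Dt}
For every $t$ we have $EU(D_t)E\simeq\cA_t$, where $S(u,v)$ corresponds to $\frac12[T_u,T_v]E$. If $t\ne1$, then $E$ is full.
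\end{thm}

\begin{proof}
The second assertion follows from \eqref{D2}. By \eqref{J3} the element $S(u,v)=\frac12[T_u,T_v]$ commutes with $K$, and
$$[S(u,v),T_w]=\tfrac\alpha2(\la v,w\ra T_u+\la u,w\ra T_v).$$
So these elements satisfy the relations of $R_t$ and commute with $\Theta=\frac12(T_xT_y-T_yT_x)E$. By \eqref{D1} the algebra $EUE$ is generated by $K$ and the elements $T_uT_vE=S(u,v)E+\la u,v\ra\Theta$. Relation \eqref{D3} gives the first relation in \eqref{theta}. Multiplying \eqref{D4} on the right by $T_wE$ and using Lemma \ref{PP}, we get the second. Thus $\cA_t$ maps onto $EUE$.

Conversely, let $N$ be an $\cA_t$-module. Let $N_0\subset\Hom(V,N)$ be the span of the maps $q(v,n):u\mapsto P(u,v)n$. On $M=N\oplus N_0$ keep the action of $K$ on $N$ and set
$$KN_0=0,\qquad T_vn=q(v,n),\qquad T_u\varphi=\varphi(u)\qquad(n\in N,\ \varphi\in N_0).$$
Then \eqref{D1} is clear and \eqref{D3} follows from \eqref{theta}. By \eqref{theta} we also have $\Theta K\Theta=\beta\Theta-K\Omega$. Hence the right hand sides in Lemma \ref{PP} equal $\alpha P(v,w)$, $\alpha P(v,w)$ and $-\beta P(v,w)$. The three identities are then \eqref{D4} on $N_0$, \eqref{D4} on $N$, and \eqref{D2} on $N_0$. On $N$ both sides of \eqref{D2} vanish. So $M$ is a bimodule with $EM=N$. Taking $N=\cA_t$ proves injectivity.
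\end{proof}

\begin{Cor}
For $t\ne1$, unital $D_t$-bimodules are equivalent to diagrams $N_1\rightleftarrows N_2$ of $R_t$-modules in which both compositions equal $\Delta$. For $M_{1,1}^+$ these are the factorizations of the polynomial $B^2-AC-\frac14$ on $F[A,B,C]$-modules.
\end{Cor}

\begin{rem}\label{casimir}
For $t\ne-1$ the elements $C/\alpha$, $2B/\alpha$, $-A/\alpha$ form an $\ssl_2$-triple, and $\Delta$ acts on $S^jV$ by $\frac14(\alpha^2(j+1)^2-\beta^2)$. This vanishes exactly for $t=-\frac j{j+2}$ and $t=-\frac{j+2}j$, the exceptional values found in \cite{MZ3}.
\end{rem}

\section{Representations of $JP(n)$ and $Q^+(n)$}

For both superalgebras the diagonal idempotents $e_1,\dots,e_n$ are pairwise connected. As we shall see, each $J^{ij}$ contains $D_{-1}$ with idempotents $e_i,e_j$. By \eqref{conn} and Theorem \ref{Dt}, the idempotent $E_1$ is full.

Let $W=\ssl_2(F)$ and write the matrix product of $u,v\in W$ as $(u,v)+u\times v$, with $(u,v)\in F$ and $u\times v\in W$. Take the basis $k=e_{11}-e_{22}$, $w_+=e_{12}$, $w_-=2e_{21}$. Then
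$$(w_+,w_-)=1,\qquad w_+\times w_-=k,\qquad k\times w_\pm=\pm w_\pm.$$
For $n=2$ both superalgebras have even part $F1+W$, and $e_{1},e_2=\frac12(1\pm k)$. Put $X_\pm=L_{w_\pm}$ and $H=[X_+,X_-]$. By \eqref{J2},
$$X_\pm^3=0,\qquad X_\pm X_\mp X_\pm=X_\pm,\qquad X_\pm^2X_\mp+X_\mp X_\pm^2=X_\pm.$$
Expanding $H^2$, and noting that $HX_+^2=X_+^2$, we obtain
\begin{equation}\label{H}
H^2\pm H=2X_\pm^2X_\mp^2,\qquad H^3=H.
\end{equation}

\subsection{The superalgebra $JP(2)$}
We have $JP(2)=F1\oplus W\oplus W'\oplus Fx$, where $x$ and the copy $W'$ of $W$ are odd, and
$$u\cdot v=(u,v),\quad u\cdot v'=(u\times v)',\quad v'\cdot x=v,\quad u\cdot x=u'\cdot v'=0.$$
Indeed, for a parameter $s$ the formulas
$$\rho_s(u)=u\otimes(e_{11}-e_{22}),\qquad\rho_s(u')=u\otimes e_{12},\qquad\rho_s(x)=2\otimes(e_{21}+se_{12})$$
define a homomorphism to $(M_2(F)\otimes M_{1,1}(F[s]))^+$, and $\rho_0$ is conjugate to the usual realization. The Peirce spaces are
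$$J_{11}=\la e_1,w_+'\ra,\qquad J_{22}=\la e_2,w_-'\ra,\qquad J_{12}=\la w_+,w_-,k',x\ra,$$
and $e_1,e_2,k',x$ span $D_{-1}$.

\begin{thm}\label{JP2}
For $J=JP(2)$ we have $E_1UE_1\simeq M_{1,1}(F)\otimes\cT$. Thus a unital bimodule is the same as a pair of $F[z]$-modules with an odd $F[z]$-linear map from the first to the second.
\end{thm}

\begin{proof}
Relation \eqref{J1} for the triples $(w_\pm,w_\pm,w_\mp')$, $(w_+,w_+,k')$, $(w_+,k',w_+')$, $(w_+,x,w_-')$ and $(w_+,w_-',k')$ gives, respectively,
$$[X_\pm,L_{k'}]=0,\quad[X_+,L_{w_+'}]=0,\quad L_{w_+'}^2=0,\quad[L_x,L_{k'}]=\pm H,\quad 2L_{k'}^2=\pm[L_{w_-'},L_{w_+'}].$$
The last element kills $M_{11}$. By Lemma \ref{corner} the algebra $E_1UE_1$ is generated by the restrictions to $M_{11}$ of
$$\xi=L_{w_+'},\qquad\eta_\pm=[L_x,X_\pm],\qquad H,\qquad z=L_x^2.$$
The element $z$ induces the zero derivation, so it is central. The derivation induced by $[L_x,L_u]$, $u\in W$, is $v\mapsto(u,v)x$, $x\mapsto0$, $v'\mapsto(u,v)-u\times v$. The one induced by $H$ multiplies $w_\pm,w_\pm'$ by $\pm1$ and kills $x$. Hence in $E_1UE_1$
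$$\xi^2=\eta_\pm^2=[\eta_+,\xi]=0,\quad[\eta_-,\xi]=2,\quad[\eta_+,\eta_-]=-2z,\quad[H,\xi]=\xi,\quad[H,\eta_\pm]=\pm\eta_\pm.$$
So $\xi$ and $\eta=\frac12\eta_-$ generate $M_{1,1}(F)$. The elements $\theta=\eta_++z\xi$ and $\epsilon=\xi\eta-H$ supercommute with them, and $[\epsilon,\theta]=-\theta$.

Relation \eqref{J2} for $(w_+,w_+',w_+)$ gives $L_{w_+'}X_+^2=0$. By \eqref{H}, $\xi(\epsilon^2-\epsilon)=\xi(H^2+H)=0$. Since $[\eta,\xi]=1$, we get $\epsilon^2=\epsilon$, and then $\theta=(1-\epsilon)\theta\epsilon$. Thus $M_{1,1}(F)\otimes\cT$ maps onto $E_1UE_1$.

Every nonzero ideal of $M_{1,1}(F)\otimes\cT$ contains $g(z)\theta$ for some polynomial $g\ne0$. Let $M$ be the tensor product of $\rho_s$ and $\rho_{s'}$, a free $F[s,s']$-module. Let $\nu\ne0$ be the restriction of $w_+\otimes e_{12}$ to the image of $\rho_s(e_1)$. We have $[\rho_s(x),\rho_s(w_+)]=4w_+\otimes(e_{21}-se_{12})$, and $w_+\otimes e_{21}$ kills this image. So on $M_{11}$
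$$z=s+s',\qquad\xi=\tfrac12(\nu\otimes1+1\otimes\nu),\qquad\eta_+=-s\,\nu\otimes1-s'\,1\otimes\nu.$$
Therefore $\theta=\frac12(s'-s)(\nu\otimes1-1\otimes\nu)$, and $g(z)\theta\ne0$ in $U$.
\end{proof}

\subsection{The remaining cases}
Let $n\ge3$, $j\ge3$, and let $c$ connect $e_2$ and $e_j$. Then $J_{1j}=J_{12}c$. Apply \eqref{J1} to $(u,v,c)$ with $u\in J_{1j}$, $v\in J_{12}$. It shows that $[L_u,L_{vc}]=\pm[L_v,L_{cu}]$ on $M_{11}$. By Lemma \ref{corner}, $E_1UE_1$ is a quotient of $E_1U(J^{12})E_1$.

\begin{prop}
We have $E_1UE_1\simeq M_{1,1}(F)\times M_{1,1}(F)$ for $JP(n)$, $n\ge3$, and $E_1UE_1\simeq M_{1,1}(F)\times Q(1)\times Q(1)$ for $Q^+(n)$, $n\ge2$.
\end{prop}

\begin{proof}
In $JP(n)$ put $a_{ij}=e_{ij}+e_{n+j,n+i}$ and $c_{ij}=e_{n+i,j}-e_{n+j,i}$. Up to nonzero scalars, $w_+=a_{12}$ and $x=c_{12}=a_{32}\cdot c_{13}$. For $g=x$ and $g=w_+$ we have $g\cdot a_{32}=0$ and $g\cdot c_{13}\in J_{23}$. Hence \eqref{J1} for $(g,a_{32},c_{13})$ shows that $[L_g,L_x]$ kills $M_{11}$. So $z=\theta=0$. On the tensor square of the standard module, $H$ has the three eigenvalues $0,\pm1$ in $M_{11}$. Therefore $\epsilon\neq0,1$, and the first assertion follows.

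The odd part of $Q^+(2)$ is a copy $\{\bar a\}$ of $M_2(F)$, with $a\cdot\bar b=\overline{a\cdot b}$ and $\bar a\cdot\bar b=\frac12(ab-ba)$. The elements $e_1,e_2,\bar w_+,\bar w_-$ span $D_{-1}$. Put $\xi=L_{\bar e_1}$ and $\eta=[X_+,L_{\bar w_-}]$. Relation \eqref{J1} for $(w_\pm,w_\pm,\bar1)$, $(\bar w_\pm,w_\pm,\bar1)$ and $(w_+,w_-,\bar1)$ gives
$$[X_\pm,L_{\bar w_\pm}]=0,\qquad L_{\bar w_\pm}^2=0,\qquad [X_-,L_{\bar w_+}]=-\eta.$$
For $(w_+,\bar w_-,\bar e_2)$ and $(w_+,\bar w_-,\bar e_1)$ it shows that $[L_{\bar w_+},L_{\bar w_-}]$ and $\xi^2$ are multiples of $H$ on $M_{11}$. So $E_1UE_1$ is generated by $\xi,\eta,H$.

By \eqref{J3}, in this algebra $H$ is central, $[\eta,\xi]=1$ and $\eta^2\in FH$. The summand on which $H=0$ is therefore a quotient of $M_{1,1}(F)$. Next, \eqref{J2} gives $X_\pm L_{\bar w_\mp}X_\pm=L_{\bar1}X_\pm$, whence $\eta X_\pm^2=\pm L_{\bar1}X_\pm^2$. By \eqref{H}, on the summand where $H=\pm1$ we have $\eta=\pm\xi$ and $\xi^2=\pm\frac12$. This summand is a quotient of $Q(1)$. Finally, let $\bV$ be the standard $Q(n)$-module. All three eigenvalues of $H$ occur in $M_{11}$ for $M=(\bV\oplus\bV^*)^{\otimes2}$, so no factor is lost.
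\end{proof}

\section{Representations of $Kan(n)$ and of Hamiltonian doubles}

The Kantor double of a Poisson superalgebra $P$ is the Jordan superalgebra $Kan(P)=P\oplus Px$, where $x$ is odd and
$$a\cdot b=ab,\qquad a\cdot bx=(ab)x,\qquad ax\cdot bx=(-1)^{|b|}\{a,b\},$$
see \cite{Kan}, \cite{KM}. In characteristic $3$ one requires $\{\{a,a\},a\}=0$ for odd $a$. This holds for all brackets below, since they lift to characteristic zero.

Let $W$ be a superspace of dimension $(2k|n)$, $2k+n\ge2$, with a nondegenerate even skew-supersymmetric form $\omega$. If $\operatorname{char}F=0$ we assume $k=0$. Put $P=S(W)$, truncated by $w^p=0$ for even $w\in W$ if $\operatorname{char}F=p$, with the bracket $\{u,v\}=\omega(u,v)$. For $k=0$ we get $Kan(P)=Kan(n)$.

In this section formulas are written for even elements of the Grassmann envelope of $P$. The case of homogeneous elements follows by the sign rule. Put
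$$\lambda_a=L_a,\quad\mu_a=L_{ax},\quad X=\mu_1,\quad z=X^2,\quad\delta_a=[X,\mu_a],\quad\tau(a,b)=[\lambda_a,\mu_b].$$
By \eqref{J3},
\begin{equation}\label{Kder}
[\delta_a,\lambda_b]=\lambda_{\{a,b\}},\quad[\delta_a,\mu_b]=\mu_{\{a,b\}},\quad[\tau(a,b),\lambda_c]=0,\quad[\tau(a,b),\mu_c]=\lambda_{\{a,b\}c}.
\end{equation}
In particular $z$ and $\tau(a,1)$ are central.

\begin{lem}\label{Kanlem}
There is an odd element $Y\in U$ such that for all $u,v\in W$ and $c\in P$
\begin{gather*}
[\lambda_v,X]=[\lambda_v,\lambda_c]=0,\qquad\tau(u,v)=\omega(u,v)Y,\qquad Y^2=0,\\
\mu_v=\lambda_vX+Y(\delta_v-2z\lambda_v),\qquad\lambda_{uv}=\lambda_u\lambda_v.
\end{gather*}
\end{lem}

\begin{proof}
Since $\dim W\ge2$, for each homogeneous $v\in W$ there are homogeneous $w,u\in W$ with
\begin{equation}\label{choice}
\omega(w,v)=0,\qquad\omega(w,u)\ne0.
\end{equation}
Hence the elements $\{w,uv\}$ span $W$. By \eqref{Kder},
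$$0=[\delta_a,\tau(b,1)]=[\lambda_{\{a,b\}},X],\qquad0=[\tau(a,b),\tau(c,1)]=[\lambda_c,\lambda_{\{a,b\}}].$$
This proves the first assertion.

Put $m_a=\mu_a-\lambda_aX$ and $h_v=[X,m_v]=\delta_v-2z\lambda_v$. Relation \eqref{J2} for $(u,x,v)$ reads
\begin{equation}\label{muv}
m_{uv}=m_u\lambda_v+m_v\lambda_u.
\end{equation}
For $(u,x,vx)$ it reads $m_u\mu_v=\mu_{uv}X-\mu_vX\lambda_u$. Substituting \eqref{muv} we obtain $m_um_v=z(\lambda_{uv}-\lambda_u\lambda_v)$. Commuting this with $\lambda_w$, $w\in W$, gives $\tau(w,u)m_v+m_u\tau(w,v)=0$. Commuting the result with $X$ gives
\begin{equation}\label{Aprime}
\omega(w,u)m_v-\omega(w,v)m_u=\tau(w,u)h_v-h_u\tau(w,v).
\end{equation}
Since $[\lambda_w,h_v]=\omega(w,v)$, commuting once more with $\lambda_w$ yields
$$\omega(w,u)\tau(w,v)=\omega(w,v)\tau(w,u).$$

Apply a homogeneous linear functional on $U$ to this identity, and write the image of $\tau(w,v)$ as $\omega(w,Tv)$ with $T\in\End W$. As an identity quadratic in $w$, it says that $u\,Tv=v\,Tu$ in $S^2(W)$, with the sign rule. For odd $v\in W$ the choice $u=v$ gives $2v\,Tv=0$. For even $v$ choose an even $u\notin Fv$; then $v$ divides $u\,Tv$. In both cases $Tv\in Fv$, and the identity then forces $T$ to be a scalar. Hence $\tau(u,v)=\omega(u,v)Y$ for a single element $Y$.

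By \eqref{Kder} we have $[Y,\lambda_c]=0$ and $[Y,\mu_c]=\lambda_c$. So $[Y,\tau(u,v)]=[\lambda_u,\lambda_v]=0$, that is, $Y^2=0$. Relation \eqref{Aprime} with the choice \eqref{choice} gives $m_v=Yh_v$. Finally, commuting \eqref{muv} with $\lambda_w$ gives $\tau(w,uv)=Y\lambda_{\{w,uv\}}$. Commuting this with $\mu_{v'}$, $v'\in W$, and using $Y^2=0$, we get $\lambda_{\{w,uv\}v'}=\lambda_{v'}\lambda_{\{w,uv\}}$. This proves the last assertion.
\end{proof}

\begin{thm}\label{kan}
Let $N=\dim P$. Then $U(Kan(P))\simeq M_{N,N}(F[z,y_1,\dots,y_{2k}])$. In particular $U(Kan(n))\simeq M_{2^n,2^n}(F[z])$ for $n\ge2$.
\end{thm}

\begin{proof}
The superalgebra $Kan(P)$ is generated by $W$ and $x$, so $U$ is generated by $X,\lambda_v,\mu_v,\lambda_{uv}$. By Lemma \ref{Kanlem} it is generated by $z$, $X-zY$, $Y$, $\lambda_v$ and $\partial_v=\delta_v-z\lambda_v$. The elements $X-zY$ and $Y$ have square zero and supercommutator $1$, and they supercommute with all $\lambda_v$ and $\partial_v$. From $[\delta_u,\delta_v]=2z\omega(u,v)$ we get
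$$[\lambda_u,\lambda_v]=[\partial_u,\partial_v]=0,\qquad[\partial_u,\lambda_v]=\omega(u,v).$$
For even $v$, relation \eqref{J2} gives $\lambda_{v^j}=\lambda_v^j$ by induction on $j$, so $\lambda_v^p=0$. The superalgebra defined by these relations between $\lambda_v$ and $\partial_v$ is $\End(P)\otimes F[y_1,\dots,y_{2k}]$. Here $y_i=\partial_{w_i}^p$ for a basis $w_i$ of $W_{\bar0}$. Thus $M_{N,N}(F[z,y_1,\dots,y_{2k}])$ maps onto $U$.

It remains to find a bimodule on which $z,y_1,\dots,y_{2k}$ are algebraically independent. Let $P'=P[s^{\pm1},c_1,\dots,c_{2k}]$, where the new variables are even and Poisson central. Let $D$ be the Poisson derivation $\partial/\partial s+\sum c_i\,\partial/\partial w_i$ of $P'$. Make $\tilde P=P'[e]$ a Poisson superalgebra by $\{g,e\}=D(g)e$. Let $a\mapsto\hat a$ be the homomorphism of associative algebras $P\to P'$ with $\hat v=v/s$ for $v\in W$. Then $\{s\hat a,s\hat b\}=\widehat{\{a,b\}}$. Hence $a\mapsto\hat a$, $ax\mapsto s\hat ax$ embeds $Kan(P)$ in $Kan(\tilde P)$.

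For $g\in P'e$ we compute
$$zg=\{s,sg\}=sg,\qquad \delta_vg=\{s,vg\}+\{v,sg\}=vg+s\{v,g\}.$$
So $\partial_v=s\{v,\cdot\}$ on $P'e$. Thus $z$ and $y_i$ act there by $s$ and $s^pc_i^p$, which are algebraically independent.
\end{proof}

The Clifford algebra generated by $\lambda_v,\partial_v$ for $k=0$ appears in \cite{SU} as the Poisson envelope of the Grassmann algebra.

\section{Jordan superalgebra of a bilinear form}

Let $J=J(V,f)=F1\oplus V$, where $V$ is finite-dimensional and $u\cdot v=f(u,v)=(u,v)$ is an even supersymmetric form. Relation \eqref{J1} is vacuous, and $U$ is generated by $L_v$, $v\in V$, with relations
\begin{equation}\label{meson}
L_uL_vL_w+(-1)^{|u||v|+|u||w|+|v||w|}L_wL_vL_u=(u,v)L_w+(v,w)L_u.
\end{equation}

\subsection{The envelope}
Let $\cD$ be the Weyl superalgebra with generators $\epsilon_v,\iota_v$ of parity $|v|+1$, linear in $v\in V$, and relations
$$[\epsilon_u,\epsilon_v]=[\iota_u,\iota_v]=0,\qquad[\iota_u,\epsilon_v]=(u,v).$$
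Let $\cW$ be the algebra of $2\times2$ matrices over $\cD$, with the usual product and with $e_{12},e_{21}$ odd. Grade it by $\deg\epsilon_v=\deg e_{21}=1$ and $\deg\iota_v=\deg e_{12}=-1$. Its component of degree zero is
$$\cB=\begin{bmatrix}\cD_0&\cD_1\\ \cD_{-1}&\cD_0\end{bmatrix}.$$
Since $[\epsilon_u,\iota_v]=(u,v)$, there is an involutive automorphism $\sigma$ of $\cW$ which interchanges $\epsilon_v$ with $\iota_v$ and the index $1$ with $2$. The grading and $\sigma$ define an action of $O(2)$, and $\cB^\sigma=\cW^{O(2)}$.

\begin{thm}\label{form}
The map $L_v\mapsto\epsilon_ve_{12}+\iota_ve_{21}$ is an isomorphism $U(J(V,f))\to\cB^\sigma$. This superalgebra is Morita equivalent to $\cB\rtimes\la\sigma\ra$.
\end{thm}

\begin{proof}
Move $\iota_v$ to the right in $\epsilon_u\iota_v\epsilon_w$ and in $\epsilon_w\iota_v\epsilon_u$. In the combination \eqref{meson} the cubic terms cancel, and $(v,w)\epsilon_u+(u,v)\epsilon_w$ remains. This checks the entry $(1,2)$ of \eqref{meson}, and $\sigma$ gives the entry $(2,1)$.

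Fix an ordered homogeneous basis of $V$. Modulo shorter words, \eqref{meson} lets us transpose letters at distance two. So $U$ is spanned by the words $L_{v_1}\cdots L_{v_j}$ in which each of the sequences $v_1,v_3,\dots$ and $v_2,v_4,\dots$ is non-decreasing and repeats no even vector. The first row of the image of such a word has the single nonzero entry $\epsilon_{v_1}\iota_{v_2}\epsilon_{v_3}\cdots$. Up to sign, the leading terms of these entries run once through the monomial basis of $\operatorname{gr}(\cD_0\oplus\cD_1)$. Taking the first row is a bijection $\cB^\sigma\to\cD_0\oplus\cD_1$. This proves the first assertion.

The idempotent $\frac12(1+\sigma)$ of $\cB\rtimes\la\sigma\ra$ has corner $\cB^\sigma$. It is full, because $e_{11}-e_{22}$ conjugates it to $\frac12(1-\sigma)$.
\end{proof}

For even $V$ the normal form used in this proof is known, see \cite{DT}. If moreover $f$ is nondegenerate, the theorem gives the classical structure of the meson algebra \cite{J}. For $\dim V=4$ it shows that $U$ is semisimple with simple modules
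\begin{equation}\label{four}
\Lambda^aV\oplus\Lambda^{a-1}V,\qquad a=0,1,2,
\end{equation}
on which $[L_V,L_V]\simeq\mathfrak{so}(V)$ acts in the natural way.

\subsection{Blocks in positive characteristic}
Let $\operatorname{char}F=p>2$, let $f$ be nondegenerate, and let $\dim V=(m|2n)$ with $n\ge1$. For a basis $v_i$ of $V_{\bar1}$ put $x_i=\epsilon_{v_i}^p$ and $y_i=\iota_{v_i}^p$. The algebra $\cW$ is a matrix superalgebra over an ordinary Weyl algebra. Hence it is Azumaya over its center $Z=F[x_i,y_i]$ \cite{Re}.

The degree zero part $Z_0=F[x_iy_j]$ is the coordinate ring of the variety $\mathbb X$ of $2n\times2n$ matrices of rank at most one, and $\sigma$ acts on $\mathbb X$ by transposition. Since $\cB$ is finite over $Z_0$, the category of finite-dimensional unital bimodules is a direct sum of subcategories $\mathcal C^\chi$, indexed by $\chi\in\mathbb X$ up to transposition.

Let $\cO=F[[t_1,\dots,t_{4n-1}]]$ and $\ell=m+1+2n(p-1)$. Let $\hat Z_j$ be the completion at the origin of the degree $j$ part of $Z$. Let $\Lambda$ be the algebra of matrices $(g_{ab})_{0\le a,b\le\ell}$ with $g_{ab}\in\hat Z_{a-b}$. Below, $\varsigma$ is an element of parity $m+1$ with $\varsigma^2=1$.

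\begin{thm}\label{modular}
The category $\mathcal C^\chi$ is equivalent to the category of finite-dimensional modules over
\begin{enumerate}
\item $\cO^p$, if $\chi$ is not symmetric;
\item $\cO^{(p-1)/2}\times(\cO\rtimes\la\varsigma\ra)$, if $\chi\ne0$ is symmetric, where $\varsigma$ fixes $t_1,\dots,t_{2n}$ and changes the sign of the other variables;
\item $\Lambda\rtimes\la\varsigma\ra$, if $\chi=0$, where $\varsigma$ acts by $a\mapsto\ell-a$ on the indices and interchanges $x_i$ with $y_i$.
\end{enumerate}
None of these categories is semisimple.
\end{thm}

\begin{proof}
We use two remarks. First, let a linearly reductive group act on an Azumaya algebra over a complete local base with fibre $\End\bM$, rationally on each finite-dimensional truncation. Then the algebra is equivariantly isomorphic to the tensor product of $\End\bM$ with the base (cf.\ \cite{Ta}). Indeed, the projection onto $\End\bM$ splits order by order: the obstruction is an invariant Hochschild cocycle of a separable algebra, hence the coboundary of an invariant cochain.

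Second, let $u_1,\dots,u_m$ be an orthonormal basis of $V_{\bar0}$. The parity automorphism of $\cW$ is conjugation by $\Gamma=(e_{11}-e_{22})\prod(1-2\epsilon_{u_i}\iota_{u_i})\in\cB$, and $\sigma(\Gamma)=(-1)^{m+1}\Gamma$. So if $\sigma$ preserves a matrix quotient $\End\bM$ of $\cB$ or of $\cW$, it acts there as conjugation by an involution $s$ of parity $m+1$. The element $\varsigma$ will be $s\sigma$.

Let $\chi\ne0$ and choose $i,j$ with $x_iy_j(\chi)\ne0$. After inverting $x_iy_j$, the algebra $\cB$ is identified with the part of $\cW/(x_i-1)$ of degree $0$ modulo $p$. This part is the centralizer of the Euler element $\cE\in\cB$, for which $[\cE,g]=(\deg g)g$. We normalize $\cE$ by adding a constant so that $\sigma(\cE)=-\cE$.

The point $\chi$ is smooth, with completed local ring $\cO$, and over $\cO$ the algebra $\cW/(x_i-1)$ is a matrix superalgebra. Since $\cE^p-\cE\in Z_0$, Hensel's lemma shows that $\cE$ is diagonalizable with eigenvalues in a coset of $\mathbb F_p$. The invertible element $\epsilon_{v_i}$ permutes the eigenspaces cyclically. Hence the completion of $\cB$ at $\chi$ is a product of $p$ matrix superalgebras over $\cO$.

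If $\chi$ is not symmetric, $\sigma$ interchanges the completions at $\chi$ and at its transpose. This gives (1). If $\chi$ is symmetric, $\sigma$ permutes the $p$ factors by changing the sign of the eigenvalue, so it fixes exactly one of them. Apply the two remarks to this factor and linearize the action of $\sigma$ on $\cO$. The symmetric matrices of rank one form a variety of dimension $2n$, which gives (2).

Let $\chi=0$. The fibre of $\cW$ at the origin is $\End\bM$, where $\bM=F^{1|1}\otimes F[\epsilon_V]/(x_1,\dots,x_{2n})$. Its nonzero graded components are $\bM_0,\dots,\bM_\ell$, and $s\bM_a=\bM_{\ell-a}$. Apply the first remark to the product of $O(2)$ with the parity group, and take degree zero. On each $Z_j$ the powers of the maximal ideals of $Z$ and of $Z_0$ define the same topology, as one sees on monomials. Therefore the completion of $\cB$ is
$$\bigoplus_{a,b}\Hom(\bM_a,\bM_b)\otimes\hat Z_{a-b}.$$
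This algebra is Morita equivalent to $\Lambda$, compatibly with $\sigma$, which gives (3). The last assertion is clear from (1)--(3).
\end{proof}

\section{Representations of $M_{m,n}^+$, $Osp_{m,2n}$ and $K_{10}$}

Let $J$ be $M_{m,n}^+$ or $Osp_{m,2n}$ with $r=m+n\ge3$. In the second case assume $\operatorname{char}F\ne3$. Write the standard module as $\bV=\bV_1\oplus\dots\oplus\bV_r$. Here $\bV_i$ is an even line for $i\le m$. For $i>m$ it is an odd line in the first case and an odd symplectic plane in the second. In the second case the sum is orthogonal. Let $e_i$ be the projections, so that $J_{ii}=Fe_i$.

We say that the indices $i\le m$ are of one kind and the indices $i>m$ of the other. Idempotents of the same kind are connected. For $i\le m<j$ we have $J^{ij}\simeq D_t$, where $t=-1$ in the first case and $t=-\frac12$ in the second. In both cases $t\ne0,1$.

\begin{lem}\label{full}
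The idempotent $E=E_1+E_r$ is full. The algebra $EUE$ is generated by $E_1UE_1$, $E_rUE_r$ and the image of $\cA_t=EU(J^{1r})E$.
\end{lem}

\begin{proof}
By \eqref{conn}, $E_i\prec E$ for all $i$. If $i,j$ are of different kinds, $E_{ij}\prec E_i+E_j$ by Theorem \ref{Dt}. If $i\neq j$ are of the same kind, choose $k$ of the other kind; then $E_{ij}\prec E_{kj}$ by \eqref{oneside}. The second assertion is Lemma \ref{corner}(b).
\end{proof}

\subsection{The superalgebras $M_{m,n}^+$}

\begin{thm}
For $J=M_{m,n}^+$ with $m+n\ge3$ we have $EUE\simeq M_2(F)\times F^4$.
\end{thm}

\begin{proof}
Since $M_{m,n}^+\simeq M_{n,m}^+$, we may assume $m\ge2$. Put $T_{ij}=L_{e_{ij}}$ and $H_{ij}=[T_{ij},T_{ji}]$. For distinct $i,j,k$, relation \eqref{J1} for $(e_{ij},e_{ik},e_{kj})$ and $(e_{ij},e_{jk},e_{ki})$ gives
$$[T_{ij},T_{ij}]=0,\qquad H_{ij}\pm H_{jk}\pm H_{ki}=0.$$
Also $H_{jk}E_i=0$. By Lemma \ref{corner}, $E_1UE_1$ and $E_rUE_r$ are generated by $H_{1r}$. So $EUE$ is a quotient of $\cA_{-1}$ in which $A=C=0$ and $B=H_{1r}$, where we take $x=e_{1r}$ and $y=2e_{r1}$.

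The derivation induced by $H_{12}$ multiplies $x$ and $y$ by opposite scalars, so $H_{12}$ commutes with $\gamma$. It vanishes on $M_{rr}$, and $\gamma$ interchanges $M_{11}$ and $M_{rr}$. Hence $H_{12}\gamma=0$. Since $B=\pm H_{12}$ on $M_{11}$ and $B$ commutes with $\gamma$, we get $B\gamma=0$. Then $B(B^2-\frac14)=B\gamma^2=0$, and
$$\cA_{-1}/(A,C,B\gamma)\simeq M_2(F)\times F^4.$$
The factors correspond to $B=0$ and to $B=\pm\frac12$, $K=\pm1$. For $M=\bV\otimes\bV$, $\bV\otimes\bV^*$ and $\bV^*\otimes\bV^*$ both $M_{11}$ and $M_{rr}$ are nonzero, and $B$ acts on them by $\frac12$, $0$ and $-\frac12$, respectively. So all five factors survive.
\end{proof}

\subsection{The superalgebras $Osp_{m,2n}$}
Here $t=-\frac12$. Put $\fs_j=\mathfrak{sp}(\bV_j)$ for $j>m$ and $\fs_j=0$ for $j\le m$.

\begin{lem}\label{ospupper}
The algebra $EUE$ is a quotient of $M_2(F)\times R_t/(\Delta)$. If $(m,n)\ne(2,1)$, it is a quotient of $M_2(F)\times M_3(F)$.
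\end{lem}

\begin{proof}
We have $J_{ij}\simeq\bV_i\otimes\bV_j$, and the derivations induced by $[L_{J_{ij}},L_{J_{ij}}]$ form $\fs_i\oplus\fs_j$. The space $\sum_{i<j}[L_{J_{ij}},L_{J_{ij}}]$ is a quotient of the sum of the super exterior squares of the $J_{ij}$. These are sums of adjoint modules of the algebras $\fs_j$. So this space has no nonzero invariants, hence no nonzero central elements. It is therefore identified with $\bigoplus\fs_j$, and $[L_{J_{ij}},L_{J_{ij}}]=\fs_i\oplus\fs_j$ in $U$.

Consequently $\fs_j$ kills $M_{kl}$ whenever $j\ne k,l$ and there is an index $i\ne j,k,l$. In particular $\fs_j$ kills $M_{kk}$ for $k\ne j$. By Lemma \ref{corner}, $E_1UE_1=FE_1$, and $E_rUE_r$ is generated by $\fs_r=\la A,B,C\ra$. Thus $EUE$ is a quotient of $\cA_t$ in which $IE_1=0$, where $I$ is the augmentation ideal of $R_t$. The ideal of $\cA_t$ generated by $IE_1$ is $\left[\begin{smallmatrix}I&I\\ \Delta I&\Delta I\end{smallmatrix}\right]$. Since $\Delta\equiv t/4\ne0$ modulo $I$, the quotient by it is $M_2(F)\times R_t/(\Delta)$.

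Suppose $n\ge2$. Then $M_{rr}=E_rL_{J_{r-1,r}}L_{J_{r-1,r}}M_{r-1,r-1}$ by \eqref{conn}, and $\fs_r$ kills $M_{r-1,r-1}$. Suppose instead $n=1$ and $m\ge3$. In $U(J^{1r})$ we have $E_r(T_xT_y-T_yT_x)E_r=tE_r$. Together with \eqref{oneside} this gives $M_{rr}=E_rL_{J_{1r}}L_{J_{2r}}M_{12}$, and $\fs_r$ kills $M_{12}$.

In both cases the $\fs_r$-module $M_{rr}$ is a quotient of a sum of copies of $\bV_r\otimes\bV_r$. So it is a sum of trivial and adjoint modules. By Remark \ref{casimir}, $\Delta$ vanishes on the adjoint module only. Hence $R_t/(\Delta)$ acts through $M_3(F)$.
\end{proof}

For $Osp_{2,2}$ we use the oscillator realization of $\mathfrak{gl}(2|2)$. Let $\cD_0$ now be the algebra of polynomial differential operators of degree zero in even variables $x_1,x_2$ and odd variables $\theta_1,\theta_2$. Let $\cE$ be the Euler operator. Identify $\End\bV$ with the endomorphisms of the span of the four variables, so that $\theta_i$ corresponds to $\bV_i$ and $x_1,x_2$ to $\bV_3$. Let $\pi(a)\in\cD_0$ be the linear vector field defined by $a\in\End\bV$.

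\begin{lem}\label{osc}
The formula $L_a\mapsto\frac12\pi(a)$ defines a homomorphism $U(Osp_{2,2})\to\cD_0/(\cE-2)$.
\end{lem}

\begin{proof}
Relation \eqref{J1} holds because $\pi$ preserves supercommutators. Let $s(a)$ be the symbol of $\pi(a)$, and let $\mathcal N$ denote normal ordering, with derivatives on the right. For even elements of the Grassmann envelope, Wick's formula reads
\begin{align*}
\pi(a)\pi(b)&=\mathcal N\big(s(a)s(b)+s(ab)\big),\\
\pi(a)\pi(b)\pi(c)&=\mathcal N\big(s(a)s(b)s(c)+s(ab)s(c)+s(ac)s(b)+s(a)s(bc)+s(abc)\big),
\end{align*}
where the products of $a,b,c$ are associative. Hence the difference of the two sides of \eqref{J2} maps to $\frac14\mathcal N(s(a)s(b)s(c))$. If $g$ has degree two in the variables and degree two in the derivatives, then $\mathcal N(g\,s(1))=\mathcal N(g)(\cE-2)$. So it suffices to show that $s(a)s(b)s(c)$ is divisible by $s(1)$ for all $a,b,c\in J$.

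Let $\xi_i,\eta_i$ be the symbols of $\partial/\partial x_i,\partial/\partial\theta_i$. The space $s(J)$ is spanned by
$$y=x_1\xi_1+x_2\xi_2,\quad q_{ij}=\theta_i\eta_j+\theta_j\eta_i,\quad o_i=\theta_i\xi_1+x_2\eta_i,\quad o_i'=\theta_i\xi_2-x_1\eta_i.$$
We compute modulo $s(1)$, so that $y=-\frac12(q_{11}+q_{22})$. Let $\mathfrak n$ be the ideal generated by the four odd symbols. Then $\mathfrak n^5=0$, $q_{ij}\in\mathfrak n^2$ and $o_i,o_i'\in\mathfrak n$. Also $o_i^2=o_i'^2=0$ and $o_io_i'=-\theta_i\eta_iy\in\mathfrak n^4$.

Therefore a triple product vanishes if it has two factors $q$, or two odd factors with the same index. The remaining products are $q_{ij}\tilde o_1\tilde o_2$ with $\tilde o_i\in\{o_i,o_i'\}$. They vanish as well, because
$$q_{11}\tilde o_1=q_{22}\tilde o_2=0,\qquad q_{12}o_1=-\theta_1\eta_1o_2,\qquad q_{12}o_1'=-\theta_1\eta_1o_2'.\qedhere$$
\end{proof}

\begin{thm}
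Let $m+n\ge3$ and $\operatorname{char}F\ne3$. Then $EUE\simeq M_2(F)\times R_{-1/2}/(\Delta)$ for $Osp_{2,2}$, and $EUE\simeq M_2(F)\times M_3(F)$ for all other $Osp_{m,2n}$.
\end{thm}

\begin{proof}
For $M=\bV\otimes\bV$ we have $M_{11}\ne0$ and $M_{rr}=\bV_r\otimes\bV_r$. So the factors $M_2(F)$ and $M_3(F)$ of Lemma \ref{ospupper} survive.

Under the homomorphism of Lemma \ref{osc}, $E_1$ maps to zero and $E_3$ maps to the projection on $\theta$-degree zero. The corner of this projection is the algebra of differential operators of degree zero in $x_1,x_2$, modulo $x_1\partial/\partial x_1+x_2\partial/\partial x_2-2$. The map from $R_t/(\Delta)$ to this corner sends $\fs_3$ onto the traceless linear vector fields. On associated graded algebras it is the isomorphism $F[A,B,C]/(B^2-AC)\to F[x_i\xi_j]/(y)$. Hence it is injective.
\end{proof}

\subsection{The superalgebra $K_{10}$}
Let $\operatorname{char}F\ne3$. We use the model of \cite{BE}. Write $K_3=Fe+V$, with $e^2=e$, $eu=\frac12u$ and $uv=\la u,v\ra e$. Give it the even form with $(e|e)=\frac12$ and $(u|v)=\la u,v\ra$. Then $K_{10}=F1\oplus K_3\otimes K_3$ with
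$$(a\otimes b)(c\otimes d)=(-1)^{|b||c|}\big(ac\otimes bd-\tfrac34(a|c)(b|d)1\big).$$
Its even derivations form the sum $\fs'\oplus\fs''$ of two copies of $\mathfrak{sp}(V)$, acting on the two factors \cite{BE}.

Put $e_1=2e\otimes e-\frac12$ and $e_2=1-e_1$. Then $J_{11}=Fe_1$ and $J_{12}=V\otimes e+e\otimes V$, while $J_{22}=Fe_2+V\otimes V$ is the algebra of a nondegenerate form. Since $(x\otimes e)(y\otimes e)=\frac38(e_1-\frac13e_2)$, the subspace $Fe_1+Fe_2+V\otimes e$ is isomorphic to $D_t$ with $t=-\frac13\ne1$.

\begin{thm}
For $J=K_{10}$ the idempotent $E_1$ is full and $E_1UE_1=FE_1$. Thus $U\simeq M_{6,4}(F)$.
\end{thm}

\begin{proof}
The space $\fd_{\bar0}$ is a quotient of $\Lambda^2(V\otimes V)\oplus S^2(J_{12})$, with ordinary exterior and symmetric squares. This is a sum of nontrivial simple $\fs'\oplus\fs''$-modules, so $\fd_{\bar0}$ contains no nonzero central elements. Hence
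$$\fd_{\bar0}=[L_{V\otimes V},L_{V\otimes V}]=\fs'\oplus\fs''.$$
It kills $M_{11}$, and Lemma \ref{corner} gives $E_1UE_1=FE_1$. The elements $A,B,C$ attached to the above copy of $D_t$ commute with $\fs''$, so they lie in $\fs'$.

Let $M_{11}=0$. Then $\Delta=\gamma^2$ vanishes on $M_{22}$. If $M_{22}\ne0$, it contains one of the $J_{22}$-bimodules \eqref{four}, built on the space $V\otimes V$. Each of them has a nonzero $\fs'$-invariant vector, in $\Lambda^0$ or in $\Lambda^2V\otimes S^2V\subset\Lambda^2(V\otimes V)$. On such a vector $\Delta=t/4\ne0$, a contradiction. So $M_{22}=0$, and $M=0$ by Theorem \ref{Dt}. Thus $E_1$ is full. The regular bimodule has one-dimensional $M_{11}$, so it is the unique simple module up to parity.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
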